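# A Kernelization Dichotomy for Structural Parameterizations of Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Jansen and Kratsch proved that PATHWIDTH has no polynomial kernel when parameterized by the vertex deletion distance to a clique, unless NP ⊆ coNP/poly. They asked whether it has one when parameterized by a feedback vertex set.

We extend their theorem to a complete classification. Let $\mathcal F$ be any graph class closed under vertex deletion and edge contraction. Assuming NP ⊄ coNP/poly, PATHWIDTH parameterized by a modulator to $\mathcal F$ has a polynomial kernel if and only if $\mathcal F$ has bounded pathwidth.

Two new results give this classification. The first is a lower bound for modulators to a single tree, which answers the feedback vertex set question negatively. The second is a kernel with $\ell^{O(\eta^4)}$ vertices for modulators of size $\ell$ to graphs of any fixed pathwidth $\eta\ge1$.

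## 1 Introduction

Kernelization measures how far a hard instance can be shrunk in polynomial time. A *kernel* for a parameterized problem is a polynomial-time algorithm that returns an equivalent instance whose size is bounded by a function of the parameter. It is *polynomial* if that function is a polynomial. We study kernels for deciding whether a graph has *pathwidth* [17] at most $k$.

With $k$ as the parameter, a polynomial kernel would imply NP ⊆ coNP/poly [3,10]. Bodlaender, Jansen and Kratsch [4] therefore considered the distance of the input from a graph class $\mathcal F$.

> PATHWIDTH PARAMETERIZED BY A MODULATOR TO $\mathcal F$
> **Instance:** A graph $G$, an integer $k$, and a set $S\subseteq V(G)$ with the promise that $G-S\in\mathcal F$.
> **Parameter:** $\ell:=|S|$.
> **Question:** Is $\mathbf{pw}(G)\le k$?

Their main theorem excludes a polynomial kernel when $\mathcal F$ is the class of complete graphs, unless NP ⊆ coNP/poly. They also gave polynomial kernels for edgeless graphs, star forests, and graphs with components of bounded size. They left forests open, and identified long paths in $G-S$ as an obstacle to their rules. For TREEWIDTH, a modulator to a forest does give a polynomial kernel [5]. Jansen [14] later excluded kernels with $O(\ell^{2-\varepsilon})$ bits for both problems, under the same assumption. We know of no earlier superpolynomial lower bound for PATHWIDTH in which $\mathcal F$ has bounded treewidth, and of no earlier polynomial kernel in which $\mathcal F$ contains all paths.

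All the classes just named are closed under *induced minors*, that is, under vertex deletion and edge contraction. So are interval graphs, chordal graphs, cluster graphs, and all minor-closed classes. Our main result (Theorem 3) settles every such class.

> *Assume NP ⊄ coNP/poly, and let $\mathcal F$ be closed under induced minors. Then PATHWIDTH parameterized by a modulator to $\mathcal F$ has a polynomial kernel if and only if $\mathcal F$ has bounded pathwidth.*

On the negative side, we exclude a polynomial kernel even when $G-S$ is a single tree of maximum degree four and $k<\ell$ (Section 5). Thus PATHWIDTH and TREEWIDTH differ under the feedback vertex set parameterization. By a theorem of Hickingbotham [13], trees and cliques are the only two cases that the lower bound has to cover. For cliques we use the theorem of [4].

On the positive side, we give two reduction rules (Section 3) which yield a polynomial kernel whenever $G-S$ has bounded pathwidth (Section 4). This covers the three positive cases of [4], although with larger exponents. It also covers paths, caterpillars, and graphs of bounded treedepth.

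Dichotomies over minor-closed classes are known for VERTEX COVER [8] and FEEDBACK VERTEX SET [9]. Ghazy et al. [12] recently gave kernels for a different problem, that of deleting few vertices to reach a fixed constant pathwidth. In our problem the target $k$ is part of the input.

## 2 Preliminaries

Graphs are finite, simple and undirected. Throughout, $W:=k+1$.

We describe path decompositions by intervals. A *layout* of $G$ assigns a closed real interval $I(v)$ to each vertex $v$, such that the intervals of adjacent vertices meet. We regard the line as time, so a vertex *starts*, is *present*, and *ends*. The *load* of a vertex set at time $t$ is the number of its vertices present at $t$. The load of the layout is the maximum load of $V(G)$. Then $\mathbf{pw}(G)\le k$ if and only if $G$ has a layout of load at most $W$.

The *span* of a connected vertex set is the union of its intervals, and is itself an interval. A set is *before* $t$ if all its vertices end before $t$, and *after* $t$ if they all start after $t$. We use the following facts freely.

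- Pairwise intersecting intervals have a common point, and their intersection equals the intersection of at most two of them.
- Reversing time turns a layout into a layout.
- By slightly enlarging intervals we can make all endpoints distinct without changing which intervals meet. We do this tacitly when needed.

A time is *regular* if it is not an endpoint. If endpoints are distinct, every set of simultaneously present vertices is present at some regular time.

**Proposition 1 ([2,7]).** *For fixed $w$, one can decide in polynomial time whether a graph has pathwidth at most $w$, and if so compute an optimal path decomposition.*

**Proposition 2 ([13]).** *For all $d$ and $n$, every $K_n$-minor-free graph of sufficiently large pathwidth contains the complete $d$-ary tree of height $d$ as an induced minor.*

## 3 Reduction Rules

Our rules work relative to a set $X\subseteq V(G)$ with $|X|\le x$ and $\mathbf{pw}(G-X)\le\eta$, where $\eta$ is a constant. Later, $X$ will consist of $S$ and at most $\eta$ further vertices. A rule is *safe* if it does not change whether the pathwidth is at most $k$. Put

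$$R:=(2x+1)W+1,\qquad M:=(x+1)^2R+1 .$$

A *test* is a subset of $X$ of size at most two, possibly empty. There are at most $(x+1)^2$ tests. For a connected set $D$ in $G-X$, let $K(D)$ be its set of neighbors in $X$. We say that $D$ *sees* a test $T$ if $T\subseteq K(D)$.

In a layout, $D$ is *confined* if its span contains no endpoint of an interval of $X$. In that case all of $K(D)$ is present throughout the span of $D$.

**Lemma 1.** *Fix a layout of load at most $W$.*

*(a) Given a time $t$ and $R$ disjoint connected sets in $G-X$, one of the sets is confined and has a span avoiding $t$.*

*(b) Let $K\subseteq X$. Suppose that for each test $T\subseteq K$ we are given $R$ disjoint connected sets in $G-X$ that see $T$. Then one of the given sets is confined and has all of $K$ present throughout its span.*

*Proof.* For (a), there are at most $2x+1$ times to avoid, and each lies in at most $W$ of the spans. For (b), part (a) shows that the intervals of $K$ meet pairwise. Choose a test $T\subseteq K$ whose intervals have the same intersection as those of $K$, and apply (a) to the sets given for $T$. □

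### 3.1 Many components

The first rule is a variant of the simplicial component rule of [4]. Essentially the same marking appears in [12].

**Lemma 2.** *Suppose $G-X$ has at least $M$ components. For each test, mark $R$ components of largest pathwidth among those that see it, or all of them if there are fewer. Then some component $C$ is unmarked, and $\mathbf{pw}(G)\le k$ if and only if $\mathbf{pw}(G-C)\le k$.*

*Proof.* Fewer than $M$ components are marked, so $C$ exists. For the nontrivial implication, take a layout of $G-C$ of load at most $W$. Each test in $K(C)$ is seen by $R$ marked components of pathwidth at least $\mathbf{pw}(G[C])$. By Lemma 1(b), one such component $C'$ is confined and has $K(C)$ present throughout its span.

At some regular time $t$, the load of $C'$ is at least $\mathbf{pw}(G[C'])+1$. Remove the intervals of $C'$. In a small neighborhood of $t$, insert an optimal layout of $G[C']$ followed by one of $G[C]$. Since $K(C)\cup K(C')$ is present there, this gives a layout of $G$ of load at most $W$. □

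**Rule 1 (Many components).** *If $G-X$ has at least $M$ components, delete a component left unmarked in Lemma 2.*

### 3.2 Long cables

The second rule shortens long connected parts of $G-X$. These parts may have arbitrarily many edges to $X$.

**Definition 1.** A *cable* of width $p\ge1$ and length $N$ consists of connected sets $B_1,\dots,B_N$ in $G-X$, called *blocks*, and pairwise disjoint $p$-element sets $Z_0,\dots,Z_N$, called *joints*, such that:

1. $Z_{j-1}\cup Z_j\subseteq B_j$, $B_j\cap B_{j+1}=Z_j$, and nonconsecutive blocks are disjoint;
2. every edge between cable vertices lies in a block, and only vertices of $Z_0\cup Z_N$ can have neighbors outside the cable and $X$;
3. each $G[B_j]$ contains $p$ disjoint paths from $Z_{j-1}$ to $Z_j$.

The paths concatenate to $p$ disjoint *strands*, each of which meets every joint in exactly one vertex. A *stretch* is a union of consecutive blocks. Its first and last joints are its *ends*, and its other vertices are *inner*.

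A *sweep* of a stretch $D$ is a layout of $G[D]$ within an interval $[t_0,t_1]$ in which one end is present at $t_0$ and the other at $t_1$. By prolonging the ends, we may assume that nothing else is present near $t_0$ and $t_1$. Let $s(D)$ be the minimum load of a sweep.

A cable is *$\sigma$-uniform* if $s(B_j)=\sigma$ for all $j$. In that case every stretch has a sweep of load at most $\sigma$, obtained by concatenating sweeps of its blocks.

To *contract* a block $B_i$ with $1<i<N$, delete its vertices that are not on strands, and contract the part of each strand in $B_i$ to one vertex. This merges $Z_{i-1}$ and $Z_i$. Any new edges lie inside the merged joint or connect it to $X$. Hence the remaining blocks of a $\sigma$-uniform cable again form a $\sigma$-uniform cable. Put

$$L_2:=2R(10W+1)+1,\qquad L_1:=M(L_2+1),\qquad L_0:=M(L_1+1).$$

**Lemma 3.** *Given a uniform cable of length $L_0$, one can find in polynomial time a block whose contraction yields a graph $G'$ with $\mathbf{pw}(G)\le k$ if and only if $\mathbf{pw}(G')\le k$.*

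The block is chosen by two rounds of marking. The first round guarantees a moment at which all its neighbors in $X$ are present and there is room to sweep. The second round lets us rearrange the layout so that the cable passes through such a moment. Appendix A gives the proof.

**Rule 2 (Long cable).** *Given a uniform cable of length $L_0$, contract the block provided by Lemma 3.*

## 4 Polynomial kernelizations

The next lemma shows that one of the rules applies to every large instance. It is proved in Appendix B.

**Lemma 4.** *Fix $\eta\ge1$ and let $c:=2\eta(\eta+1)^2(3\eta+1)$. Suppose $\mathbf{pw}(G-S)\le\eta$, $N\ge2$, and $G-S$ has at least $N^c$ vertices. In polynomial time one can find a set $X\supseteq S$ with $|X|\le|S|+\eta$, together with either $N$ components of $G-X$ or a uniform cable of length $N$ in $G-X$.*

**Theorem 1.** *Fix $\eta\ge1$. Given $(G,S,k)$ with $\mathbf{pw}(G-S)\le\eta$, one can compute in polynomial time an equivalent instance $(G',S,k')$ such that $k'\le\ell+\eta$, the graph $G'$ has $(\ell+\eta+1)^{O(\eta^4)}$ vertices, and $G'-S$ is an induced minor of $G-S$.*

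*Proof.* Let $x:=\ell+\eta$. Since $\mathbf{pw}(G)\le x$, we may replace $k$ by $\min(k,x)$. Then $R=O(x^2)$, $M=O(x^4)$ and $L_0=O(x^{11})$.

While $G-S$ has at least $L_0^c$ vertices, apply Lemma 4 with $N=L_0\ge M$, and then apply Rule 1 or Rule 2. The rules are safe by Lemmas 2 and 3. Each application replaces $G-S$ by an induced minor with fewer vertices. So the process stops in polynomial time, with fewer than $\ell+L_0^c$ vertices. □

## 5 Lower bounds: Modulator to a Single Tree

Our lower bound is a cross-composition [6] from CLIQUE. To compose $2^h$ inputs we use a ternary tree of height about $h$, whose layouts need load $h+2$. Each input is assigned one pendant edge of the tree, and is encoded by the neighbors of that edge in the modulator.

While all these neighbors are present, the modulator leaves room for only $h+1$ tree vertices. We show that one of the $2^h$ edges must therefore be postponed, and that postponing any one of them is enough. The missing unit of room can then be gained only by dropping exactly the non-neighbors of the postponed edge. This transfers one input to the modulator, which checks that it has a clique. The construction and its proof are in Appendix C.

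**Theorem 2.** *Unless NP ⊆ coNP/poly, PATHWIDTH parameterized by a modulator to a single tree has no polynomial kernel. This holds even if the tree has maximum degree four and $k<\ell$, and even if the kernel may output an instance of another problem.*

In particular, PATHWIDTH has no polynomial kernel in $k$ plus the size of a feedback vertex set, under the same assumption. We can now prove the main result.

**Theorem 3.** *Let $\mathcal F$ be closed under induced minors. If $\mathcal F$ has bounded pathwidth, then PATHWIDTH PARAMETERIZED BY A MODULATOR TO $\mathcal F$ has a polynomial kernel. Otherwise it has none, unless NP ⊆ coNP/poly.*

*Proof.* The first statement follows from Theorem 1. Now let $\mathcal F$ have unbounded pathwidth.

Suppose every complete graph is a minor of some member of $\mathcal F$. A complete minor is an induced minor, so $\mathcal F$ contains all complete graphs. The cross-composition of [4, Theorem 2] outputs instances in which $G-S$ is complete, so it excludes a polynomial kernel for $\mathcal F$.

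Otherwise, for some $n$, all members of $\mathcal F$ are $K_n$-minor-free. By Proposition 2, $\mathcal F$ then contains all trees, and Theorem 2 applies. □

## 6 Conclusions

Among classes closed under induced minors, bounded pathwidth is exactly the condition under which a modulator gives a polynomial kernel for PATHWIDTH, assuming NP ⊄ coNP/poly. The clique lower bound of [4] is one of two obstructions. Trees are the other, and there are no more.

We do not know whether the exponent in Theorem 1 must grow with $\eta$. It would also be interesting to have the corresponding classification for TREEWIDTH. Its dividing line must be different, since forests give a polynomial kernel there [5].

## A Safeness of the cable rule

We begin with a lemma that holds for any cable.

**Lemma 5.** *Let $D'\subseteq D$ be stretches. Consider a layout of $G[D]$ and an interval $[t_0,t_1]$ containing the span of $D'$. Suppose all vertices of one end of $D$ start no later than $t_0$, and all vertices of the other end end no earlier than $t_1$. Then $D$ has load at least $s(D')$ at some time in $[t_0,t_1]$. In particular, $s(D')\le s(D)$.*

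*Proof.* Extend the intervals of the corresponding ends of $D'$ to $t_0$ and $t_1$, respectively. This gives a sweep of $D'$. A vertex $y$ in an end of $D'$ is joined along its strand to the corresponding end of $D$. Each time newly added to $I(y)$ is covered by a vertex of this subpath outside $D'$. These subpaths are disjoint, so at every time the load of the sweep is at most the original load of $D$. □

In the next three lemmas, we fix a $\sigma$-uniform cable of width $p$ and a layout of the whole graph of load at most $W$. A *slack time* is a regular time at which the load is at most $W-\sigma+p$.

Let $a<b$. The pair $(B_a,B_b)$ *crosses $t$ once* if one of the two blocks is before $t$ and the other is after $t$. It *crosses $t$ twice* if both are on the same side of $t$ and some block between them is on the other side.

**Lemma 6.** *Suppose $(B_a,B_b)$ crosses a regular time $t$ exactly $\mu\in\{1,2\}$ times in this sense. Let $D$ be the stretch $B_{a+1}\cup\dots\cup B_{b-1}$, with ends $Z\subseteq B_a$ and $Z'\subseteq B_b$.*

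*(a) The load of $D$ at $t$ is at least $\mu p$.*

*(b) Suppose at most $W-\sigma-(\mu-1)p$ vertices outside $D$ are present at $t$. Then, keeping the load at most $W$, we can delete the intervals of the inner vertices of $D$, extend those of $Z\cup Z'$, and insert any sweep of load at most $\sigma$ with ends $Z,Z'$ in a small neighborhood of $t$.*

*Proof.* If $\mu=1$, the strands give $p$ disjoint paths in $D$ from $Z$ to $Z'$. If $\mu=2$, let $B_c$ be an intermediate block on the other side of $t$. The strands then give $2p$ disjoint paths in $D$, namely $p$ from $Z$ to $Z_{c-1}$ and $p$ from $Z'$ to $Z_c$. Each path has its two endvertices on opposite sides of $t$. This proves (a).

For (b), choose a neighborhood of $t$ containing no endpoint, and extend each interval of $Z\cup Z'$ up to it. A time added to $I(z)$ was previously covered by an inner vertex on the path starting at $z$, and that vertex has been deleted. At any one time, different extensions use different paths. So the load outside the neighborhood does not increase.

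If $\mu=1$, run the sweep from the earlier end to the later one. It contributes at most $\sigma$ to the load. If $\mu=2$, assume by time reversal that both ends are before $t$. Run the sweep from $Z$ to $Z'$, keeping $Z'$ present throughout. This contributes at most $\sigma+p$. □

**Lemma 7.** *Let $E$ be a confined stretch with at least $10W$ blocks. The layout can be changed on $E$, within the span of $E$ and keeping the load at most $W$, so that there is a slack time with a block of $E$ before it and a block of $E$ after it.*

*Proof.* Take $5W$ pairwise disjoint blocks of $E$. Any time lies in at most $W$ of their spans. As interval graphs are perfect, five of these spans are pairwise disjoint. By the Erdős–Szekeres theorem, three of the five blocks, $B_a,B_j,B_b$ with $a<j<b$, occur in this order in time or in the reverse order.

Let $D$ be the stretch between $B_a$ and $B_b$. By Lemma 5, $D$ has load at least $\sigma$ at some regular time $t$ in the span of $B_j$. So at most $W-\sigma$ vertices outside $D$ are present at $t$. Apply Lemma 6(b) with $\mu=1$, inserting a concatenation of sweeps of the blocks of $D$. The result is a layout, because $E$ is confined and hence $K(D)$ is present near $t$.

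The stretch $D$ has at least three blocks. At a regular time between two consecutive block sweeps, the only vertices of $D$ present are the $p$ vertices of one joint. This is a slack time, and $B_a$ and $B_b$ lie on opposite sides of it. □

The next lemma is a submodularity argument in the spirit of Tamaki's commitment lemma [18].

**Lemma 8.** *Let $t$ be a slack time, and let $D$ be a stretch with ends $Z,Z'$. Suppose $Z$ is before $t$ and every vertex of $K(D)$ starts before $t$. For every $\varepsilon>0$ there is a layout of load at most $W$ in which all vertices of $D\setminus Z'$ end by $t+\varepsilon$. It differs from the given layout only on $D$, and only at times at least $t$.*

*Proof.* We may assume that $[t,t+\varepsilon]$ contains no endpoint. Let $J$ be a sweep of $D$ from $Z$ to $Z'$ in this interval, of load at most $\sigma$. Prolong the intervals of $Z'$ in $J$ to a time $t_\infty$ beyond the whole layout. For $v\in D$ with $I(v)=[a,b]$ and $J(v)=[a',b']$, put

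$$I^-(v):=[\min(a,a'),\min(b,b')],\qquad I^+(v):=[\max(a,a'),\max(b,b')].$$

Two intervals meet exactly when each starts no later than the other ends. Hence $I^-$ and $I^+$ are layouts of $G[D]$.

Replace $I$ by $I^-$ on $D$. The intervals of $Z$ are unchanged, and those of $Z'$ can only grow. Consider an edge between $v\in D$ and $u\in K(D)$. The start of $v$ has not moved later. Its new end is either its old end or at least $t$, and $u$ starts before $t$. So the two intervals still meet, and we have a layout of the whole graph. Nothing has changed before $t$.

At every time, the loads of $D$ in the four layouts satisfy

$$\operatorname{load}(I^-)+\operatorname{load}(I^+)=\operatorname{load}(I)+\operatorname{load}(J).$$

In $I^+$, the end $Z$ is present at $t$ and the end $Z'$ is present at $t_\infty$. The strands therefore give $\operatorname{load}(I^+)\ge p$ throughout $[t,t_\infty]$. During $[t,t+\varepsilon]$ the total load thus rises by at most $\sigma-p$, which is allowed because $t$ is a slack time. Afterwards $\operatorname{load}(J)=p$, so the total load does not rise. □

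**Proof of Lemma 3.** We first choose the block. A stretch with $M(L+1)$ blocks contains $M$ disjoint stretches with $L$ blocks each. For every test seen by at most $R$ of them, discard those that see it. Fewer than $M$ stretches are discarded, so some stretch $D$ survives. Each test in $K(D)$ is seen by $R$ of the other $M-1$ stretches. We call these its *witnesses*.

Apply this to the whole cable with $L=L_1$ to obtain $D_1$. Apply it to $D_1$ with $L=L_2$ to obtain $D_2\subseteq D_1$. Let $B_i$ be the middle block of $D_2$, and obtain $G'$ by contracting it. Write $K_j:=K(D_j)$, computed in $G$, so that $K_2\subseteq K_1$. All witnesses are disjoint from $D_2$ and have at least $10W$ blocks.

Since $G'$ is a minor of $G$, only one implication needs proof. Take a layout of $G'$ of load at most $W$. From now on, blocks and stretches are those of $G'$ unless stated otherwise.

*Claim.* Let $j\in\{1,2\}$. Suppose a layout of $G'$ of load at most $W$ has a slack time $t$ at which all of $K_j$ is present, and $D_j$ has a block before $t$ and a block after $t$. Then $\mathbf{pw}(G)\le k$.

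*Proof.* Each vertex lies in at most two blocks, so at most $2W$ blocks have $t$ in their span. Hence $D_j$ has blocks $B_a,B_b$ with $a<i<b$ whose spans avoid $t$.

We may assume that this pair crosses $t$. Indeed, if the two blocks are on the same side of $t$, take a block $B_c$ of $D_j$ on the other side. If $a<c<b$, the pair crosses twice. If $c<a$, replace $a$ by $c$, and if $c>b$, replace $b$ by $c$. The new pair crosses once.

Say the pair crosses $\mu$ times, and let $D$ be the stretch between its blocks. By Lemma 6(a), at most $W-\sigma+p-\mu p$ vertices outside $D$ are present at $t$. Apply Lemma 6(b), inserting a sweep of the stretch between $B_a$ and $B_b$ *in $G$*, which includes $B_i$. If the merged joint is an end of $D$, identify it with the corresponding end of this stretch.

All neighbors of this stretch in $X$ belong to $K_j$, so they are present during the sweep. The edges inside the stretch are represented by the sweep. All other edges of $G$ were represented before and remain so. We have a layout of $G$ of load at most $W$. □

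It remains to reach the situation of the claim. None of the following steps changes the intervals of $X$.

By Lemma 1(b), some witness for $D_1$ is confined and has all of $K_1$ present throughout its span. Applying Lemma 7 to it gives a slack time $\alpha$ at which all of $K_1$ is present. If $D_1$ has blocks both before and after $\alpha$, the claim applies. Otherwise we may assume, by time reversal, that *no block of $D_1$ is before $\alpha$*.

Let $u$ be the vertex of $K_2$ that ends first, say at time $\omega$. Then all of $K_2$ is present throughout $[\alpha,\omega]$. By Lemma 1(a), among the witnesses for $D_2$ and the test $\{u\}$ there is one, $E$, that is confined and whose span avoids $\alpha$. If $K_2=\emptyset$, use the empty test and $\omega=\infty$. As $E\subseteq D_1$, it is after $\alpha$. As it is confined and sees $u$, it is before $\omega$.

Applying Lemma 7 to $E$ gives a slack time $t\in(\alpha,\omega)$ and a block of $E$ before $t$. Let $D$ be the stretch that runs from the joint of this block facing $D_2$, through $D_2$, to the far end of $D_2$. Every vertex of $K(D)\subseteq K_1$ has started by time $\alpha$. Apply Lemma 8 to $D$, with $t+\varepsilon<\omega$. Now every inner vertex of $D_2$ ends before $\omega$. It is still true that no block of $D_2$ is before $\alpha$.

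The first $R(10W+1)$ blocks of $D_2$ contain $R$ disjoint stretches of $10W$ blocks that avoid both ends of $D_2$. By Lemma 1(a), one of them is confined and has a span avoiding $\alpha$. This span lies in $(\alpha,\omega)$. Lemma 7 now gives a slack time in $(\alpha,\omega)$ with blocks of $D_2$ on both sides. The claim applies with $j=2$. □

## B Finding a cable

We extract a cable from a long path decomposition by standard linkage and Ramsey-type arguments (cf. [15,16]), taking care that all losses are polynomial.

**Lemma 9.** *Let $\varphi(i,j)$ be defined for $0\le i<j\le n^g$ and take at most $g$ integer values. Suppose $\varphi$ does not decrease when the interval $[i,j]$ is enlarged. Then one can find $n+1$ indices on all of whose pairs $\varphi$ is constant, using polynomially many evaluations.*

*Proof.* Start with $[0,n^g]$. Divide the current interval into $n$ equal parts. If some part has a smaller value than the current interval, continue with that part. This can happen at most $g-1$ times. So we reach an interval of length at least $n$ whose parts all have its own value. By monotonicity, its $n+1$ division points are as required. □

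**Lemma 10.** *A stretch $D$ of a cable of width $p\le\eta$ in a graph of pathwidth at most $\eta$ satisfies $p<s(D)\le3\eta+1$. For fixed $\eta$, the value $s(D)$ is computable in polynomial time.*

*Proof.* In a sweep, every strand is present at all times, and each strand has an edge. So $s(D)>p$. Adding both ends to all bags of an optimal decomposition gives the upper bound.

Let $Z,Z'$ be the ends, and let $p<\sigma\le3\eta+1$. Form a graph $H$ from $G[D]$ as follows. Add cliques $\Pi$ and $\Pi'$ of size $\sigma+1-p$, completely joined to $Z$ and $Z'$, respectively. Add a vertex $y$ adjacent to all of $D$, to one vertex $\pi\in\Pi$, and to one vertex $\pi'\in\Pi'$. We show that $s(D)\le\sigma$ if and only if $\mathbf{pw}(H)\le\sigma$. Proposition 1 then completes the proof.

Given a sweep of load at most $\sigma$, add $y$ throughout. Precede it by the bags $Z\cup\Pi$ and $Z\cup\{\pi,y\}$, and follow it by $Z'\cup\{y,\pi'\}$ and $Z'\cup\Pi'$. The load is at most $\sigma+1$.

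Conversely, take a layout of $H$ of load at most $\sigma+1$. The disjoint cliques $Z\cup\Pi$ and $Z'\cup\Pi'$ use the full load at two times, say $t_0<t_1$. The interval of $y$ avoids both times and meets those of $\pi$ and $\pi'$, so it lies between them. Hence so do the intervals of all inner vertices. The path $\pi,y,\pi'$ covers $[t_0,t_1]$. Restricting the intervals of $D$ to $[t_0,t_1]$ therefore gives a sweep of load at most $\sigma$. □

**Proof of Lemma 4.** Let $F:=G-S$, and put

$$N_1:=N^{3\eta+1},\qquad N_2:=N_1^{\eta},\qquad N_3:=N_2^{\eta+1}.$$

Then $|V(F)|\ge(N_3+1)^{\eta+1}$.

A *separation* of $F$ is a pair $(A,C)$ with $A\cup C=V(F)$ and no edge between $A\setminus C$ and $C\setminus A$. Its *separator* is $A\cap C$, and its *order* is $|A\cap C|$. A *chain* is a sequence of separations $(A_j,C_j)$ in which the $A_j$ increase and the $C_j$ strictly decrease.

Compute a layout of $F$ of load at most $\eta+1$, and sort the vertices by their ends. The pairs $(N_F[P],V(F)\setminus P)$, for the prefixes $P$ of this ordering, form a chain of $|V(F)|+1$ separations of order at most $\eta$.

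*Linking.* Consider a chain of $(N_3+1)^{q+1}$ separations of order at most $q$. Divide it into groups of $N_3+1$ consecutive separations. By Menger's theorem, each group either has $q$ disjoint paths linking its first and last separators, or admits a separation of order less than $q$ between its first and last members. If the second alternative holds for all groups, these new separations form a chain, and we continue with $q-1$. For $q=0$ the first alternative always holds.

We thus obtain, for some $q\le\eta$, a chain $(A_j,C_j)_{j=0}^{N_3}$ with $q$ disjoint paths linking its first and last separators. Each path meets each separator in exactly one vertex. Write $F_{ij}:=F[C_i\cap A_j]$. The part of each path in $F_{ij}$ is a subpath from the $i$th separator to the $j$th.

*Making the separators disjoint.* Apply Lemma 9 to the number of paths that meet the $i$th and $j$th separators in different vertices. The set of these paths grows with $[i,j]$. We get a subchain of $N_2+1$ separations in which every path is either *fixed*, meeting all separators in the same vertex, or *moving*, meeting them in pairwise different vertices. Let $Y$ be the set of separator vertices on fixed paths, and put $X:=S\cup Y$.

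If no path is moving, all separators equal $Y$. The differences between consecutive sets $C_j$ are then nonempty disjoint unions of components of $F-Y=G-X$. So there are at least $N$ components.

*Making the blocks connected.* Otherwise, partition the moving paths according to the component of $F_{ij}-Y$ in which they lie. The partition becomes coarser as $[i,j]$ grows. Apply Lemma 9 to the negative of the number of classes. We get a subchain, renumbered $0,\dots,N_1$, in which the partition is the same for all pairs.

Fix one class, consisting of $p$ paths. Let $Z_j$ be the set of their vertices in the $j$th separator, and let $B_j$ be the component of $F_{j-1,j}-Y$ containing them. These sets form a cable. Indeed, the separators are pairwise disjoint outside $Y$, and $B_j$ meets its two separators exactly in $Z_{j-1}$ and $Z_j$. An inner vertex of $B_j$ has all its neighbors in $B_j\cup X$. For $0<j<N_1$, a vertex of $Z_j$ has all its neighbors in $B_j\cup B_{j+1}\cup X$.

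*Making the cable uniform.* Finally, apply Lemma 9 to $\varphi(i,j):=s(B_{i+1}\cup\dots\cup B_j)$. This function is monotone by Lemma 5. By Lemma 10 it takes at most $3\eta+1$ values and can be evaluated in polynomial time. Merging the blocks between consecutive selected indices gives a uniform cable of length $N$. □

## C Hardness for Pathwidth Parameterized by a Modulator to a Single Tree

We use cross-composition in the following form.

**Proposition 3 ([6]).** *Let $L$ be NP-hard under Karp reductions. Fix a polynomial-time decidable equivalence relation that splits any finite set of strings into a number of classes polynomial in their maximum length. Suppose a polynomial-time algorithm maps any $t$ equivalent strings to one instance of a parameterized problem, such that:*

- *the instance is **yes** if and only if some input belongs to $L$, and*
- *its parameter is polynomial in the maximum input length plus $\log t$.*

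*Then the problem has no polynomial kernel, even into another problem, unless NP ⊆ coNP/poly.*

Define rooted trees $T_h$ with distinguished *terminal edges*. The tree $T_0$ is a single terminal edge, rooted at one endpoint. The tree $T_h$ has a new root adjacent to the roots of three copies of $T_{h-1}$. Its terminal edges are those of the first *two* copies. Thus $T_h$ has $2^h$ terminal edges, fewer than $3^{h+1}$ vertices, and maximum degree at most four.

Part (a) of the next lemma refines the classical three-branch argument for trees (see [11]).

**Lemma 11.**

*(a) Every layout of $T_h$ has a time $\tau$ of load at least $h+2$ such that some endpoint of a terminal edge starts at or after $\tau$.*

*(b) For every terminal edge $f$ there are a layout of $T_h$ of load at most $h+2$ and a time $\tau$ with the following properties. Up to time $\tau$ the load is at most $h+1$. At $\tau$ exactly $h$ vertices are present, including the root if $h\ge1$. The edge $f$ is after $\tau$, and all other terminal edges are before $\tau$.*

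*Proof.* (a) For $h=0$, take the later of the two starting times. For $h\ge1$, let $\tau_1,\tau_2,\tau_3$ be the times given by induction for the three copies, and let $\tau$ be their median. The two copies other than the one defining the median form, with the root, a connected set whose span contains $\tau$. So the load at $\tau$ is at least $(h+1)+1$. Moreover, $\tau\le\max(\tau_1,\tau_2)$, so one of the first two copies supplies the required terminal endpoint.

(b) By induction, $T_h$ has a *standard* layout of load at most $h+2$ in which the root is present throughout: lay out the three copies one after another, and add the root.

For $h=0$, choose $\tau$ before both vertices. For $h\ge1$, begin with a standard layout of the copy that has terminal edges but does not contain $f$. This has load at most $h+1$. When only its root remains, start the root of $T_h$ and end the root of the copy. This step has load $2\le h+1$.

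Keep the root of $T_h$ present from now on. Run the inductive layout of the copy containing $f$, using its time $\tau$, and then a standard layout of the third copy. All the stated properties follow. □

**Proof of Theorem 2.** We compose instances of the following problem: given $\kappa\ge2$ and a graph on $[n]$ with $n=\kappa^2-1$, is there a clique of size $\kappa$? This is NP-hard. In an arbitrary CLIQUE instance, add universal vertices, raising the target by one each time, until the graph has at most $\kappa^2-1$ vertices. Then pad with isolated vertices.

Well-formed inputs are equivalent if they have the same $\kappa$. Malformed inputs form one further class and are mapped to a fixed **no**-instance. By duplicating inputs, we may assume that we are given graphs $G_1,\dots,G_t$ with $t=2^h$ and $h\ge1$.

As in [1,4], we first use vertex weights, so that a load is a sum of weights. At the end, each vertex of weight $w$ is replaced by a clique of $w$ twins. This preserves the minimum load. In one direction, give all twins the interval of the original vertex. In the other, intersect the intervals of each twin class. The resulting intervals of adjacent classes meet, because the two classes together form a clique.

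*Construction.* Below, $e$ ranges over all two-element subsets of $[n]$. Put

$$m:=\binom n2,\qquad \gamma:=\binom\kappa2,\qquad \theta:=m+\gamma,$$

$$q:=n+2m+1=\kappa+2\gamma+2m,\qquad W:=q+h+1,\qquad k:=W-1.$$

Weights are one unless stated otherwise. The modulator $S$ has the following parts.

- The *core* $Q$ is a clique on $q$ vertices: $a_v$ for each $v\in[n]$, two vertices $u_e^+,u_e^-$ for each $e$, and a vertex $z$.
- A vertex $g_L$ of weight $h+1$ is adjacent to all of $Q$.
- The set $P$ has a vertex $p_e$ for each $e$, adjacent to $u_e^+$, $u_e^-$ and $z$. Together with a vertex $g_R$ of weight $W-m$, it forms a clique.
- The *jobs* each have weight $h+1+\theta$. For every $e$ and every $v\in e$ there is a job $j_{e,v}$ adjacent to $u_e^+$ and $a_v$. One further job $j_0$ is adjacent to $z$ and to all $a_v$.

Add the tree $T_h$, and make its root adjacent to all of $P$. Make both endpoints of its $i$th terminal edge adjacent to

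$$Q_i:=\{a_v: v\in[n]\}\cup\{u_e^+: e\in E(G_i)\}\cup\{u_e^-: e\notin E(G_i)\}.$$

The construction takes polynomial time, since $3^h\le t^2$. The total weight of $S$ is $O(n^4+n^2\log t)$ and is at least $W>k$. After replacing weights by twins, deleting the modulator leaves $T_h$. By Proposition 3, it suffices to prove the next two claims.

*Claim 1.* If some $G_i$ has a clique $C$ of size $\kappa$, then there is a layout of load at most $W$.

*Proof.* Use the layout of Lemma 11(b) for the $i$th terminal edge, with its time $\tau$. Proceed as follows.

1. Start all of $Q$ except the $\theta$ vertices $u_e^-$ (for all $e$) and $u_e^+$ (for $e\subseteq C$). One at a time, start and end $j_0$ and the jobs $j_{e,v}$ with $e\not\subseteq C$. The load is at most $(q-\theta)+(h+1+\theta)=W$.
2. Start the rest of $Q$. Then start and end $g_L$.
3. Run the tree layout up to $\tau$. The load is at most $q+h+1=W$, and $h$ tree vertices remain present.
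4. For each $e$ in turn, start $p_e$ and then end the vertex of $\{u_e^+,u_e^-\}$ that is not in $Q_i$. The load is at most $q+h+1$. Then end $z$. The modulator vertices now present are $Q_i\cup P$, and there are $q-1$ of them.
5. Run the rest of the tree layout. The load is at most $(q-1)+(h+2)=W$.
6. End all core vertices except $a_v$ (for $v\in C$) and $u_e^+$ (for $e\subseteq C$). The latter belong to $Q_i$ because $C$ is a clique of $G_i$. One at a time, start and end the remaining jobs. The load is at most $(\kappa+\gamma)+m+(h+1+\theta)=W$.
7. End the remaining core vertices and start $g_R$. The load is $W$.

Every job is present together with its neighbors. The $i$th terminal edge meets $Q_i$ in step 5, and the other terminal edges meet all of $Q$ in step 3. The root of the tree meets $P$ in step 4. The remaining edges at $Q$ and $P$ are represented in steps 2, 4 and 7. □

*Claim 2.* If there is a layout of load at most $W$, then some $G_i$ has a clique of size $\kappa$.

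*Proof.* The disjoint cliques $Q\cup\{g_L\}$ and $P\cup\{g_R\}$ each have weight $W$. They are present at times $\alpha$ and $\beta$, respectively, and nothing else is present at those times. We may assume $\alpha<\beta$. The span of $T_h$ avoids both times and meets intervals of both $Q$ and $P$. So it lies in $(\alpha,\beta)$.

For any time $\tau$, let $Y(\tau)$ be the set of core vertices absent at $\tau$. These sets grow as $\tau$ moves away from $\alpha$ in either direction. For $Y\subseteq Q$, put

$$\delta(Y):=|Y|-|N(Y)\cap P|.$$

Let $\tau\in(\alpha,\beta)$. A vertex of $P$ with a neighbor in $Y(\tau)$ has already started at time $\tau$, and it lasts until $\beta$. Hence

$$\text{the load of } Q\cup P \text{ at } \tau \text{ is at least } q-\delta(Y(\tau)).\tag{1}$$

*Selecting an input.* Take the time $\tau$ given by Lemma 11(a), and suppose an endpoint of the $i$th terminal edge starts at or after $\tau$. Every vertex of $Q_i$ is present at $\alpha$ and meets that endpoint, so it is present at $\tau$. Therefore $Y(\tau)\subseteq Y^*:=Q\setminus Q_i$.

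The set $Y^*$ consists of $z$ and one vertex from each pair $u_e^\pm$. A subset $Y\subseteq Y^*$ has $\delta(Y)=0$ if $z\notin Y$, and $\delta(Y)=|Y|-m$ otherwise. So $\delta(Y^*)=1$, and $\delta(Y)\le0$ for all its proper subsets. The tree has load at least $h+2$ at $\tau$, so (1) forces $\delta(Y(\tau))\ge1$. Thus $Y(\tau)=Y^*$.

*Locating the jobs.* A job and its neighbors form a clique. For each job, choose a time at which this clique is present. This time differs from $\alpha$, and it precedes $\beta$ because the job has a neighbor in $Q$. Call the job *left* if the time precedes $\alpha$, and *right* otherwise.

The neighbors of a job are present from its chosen time to $\alpha$. If there is a left job, let $Y_L$ be the set of absent core vertices at the last left job time. Then no left job has a neighbor in $Y_L$, and the load bound gives $|Y_L|\ge\theta$. If all jobs were left, $Y_L$ would contain only vertices $u_e^-$, which is impossible as $\theta>m$. So there is a right job.

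Let $Y_R$ be the set of absent core vertices at the first right job time. No right job has a neighbor in $Y_R$. By (1), $\delta(Y_R)\ge\theta\ge2$, so $Y_R\not\subseteq Y^*$. The sets $Y(\cdot)$ are nested on $(\alpha,\beta)$, so $Y_R\supseteq Y^*$. In particular $z\in Y_R$, which gives $|Y_R|-m=\delta(Y_R)\ge\theta$. Hence

$$Q\setminus Y_R\subseteq Q_i\qquad\text{and}\qquad |Q\setminus Y_R|\le q-m-\theta=\kappa+\gamma.\tag{2}$$

*Reading off a clique.* Since $z\in Y_R$, the job $j_0$ is left. So $Y_L$ is defined and contains only vertices $u_e^\pm$. The set $E_0:=\{e: u_e^+\in Y_L\}$ therefore has at least $\theta-m=\gamma$ elements.

For $e\in E_0$ and $v\in e$, the job $j_{e,v}$ has a neighbor in $Y_L$, so it is right. Thus $u_e^+$ and $a_v$ belong to $Q\setminus Y_R$. By the first part of (2), $E_0\subseteq E(G_i)$. By the second part, the edges of $E_0$ have at most $\kappa$ endpoints in total. As $|E_0|\ge\binom\kappa2$, they form a clique of size $\kappa$ in $G_i$. □

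The two claims complete the cross-composition and prove Theorem 2. □
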